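\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\p}[1]{\mathbf P\left\{#1\right\}}
\newcommand{\E}[1]{\mathbf E\left[#1\right]}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The diameter of graphs with given degrees]{How Large Can The Diameter of A Random Graph With A Given Degree Sequence Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C80, 05C12, 60C05}

\begin{abstract}
Let $\cD$ be the degree sequence of a simple graph with $n$ vertices and $m$ edges, and let $G(\cD)$ be a uniformly random simple graph with these degrees. We prove that if every degree is at least $\delta\ge3$, then with high probability $G(\cD)$ has diameter at most $\max(10,\lceil\log_{\delta-1}(4n\log n)\rceil)$. Nothing else is assumed about $\cD$, and $\delta$ may grow with $n$. For fixed $\delta$, random regular graphs are therefore extremal up to an additive constant, which proves a conjecture of Addario-Berry and Crudele in a stronger form. We also show that a uniformly random \emph{connected} graph with degree sequence $\cD$, surplus $s=m-n+1\ge3$ and $n_2$ vertices of degree $2$ has expected diameter $O(m\log s/\sqrt{s(m-n_2)})$. This proves a second of their three conjectures. We give a counterexample to the remaining one.
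\end{abstract}

\maketitle

\section{Introduction}

Call $\cD=(d(1),\dots,d(n))$ \emph{feasible} if some simple graph on $[n]=\{1,\dots,n\}$ gives each vertex $i$ degree $d(i)$, and write $G(\cD)$ for a uniformly random such graph. It has $m=\frac12\sum_i d(i)$ edges. We write $n_j$ for the number of its vertices of degree $j$. Our subject is how far apart two vertices of $G(\cD)$ can be. The diameter of a disconnected graph is taken to be infinite.

Suppose that all the degrees are at least $\delta\ge3$. If they all equal $\delta$, then the balls around a vertex grow by a factor of about $\delta-1$ per step, and for fixed $\delta$ the diameter is $\log_{\delta-1}(n\log n)+O(1)$ with high probability\footnote{That is, with probability tending to $1$ as $n\to\infty$; we abbreviate this to whp. Logarithms without a base are natural, and the implicit constants in our results are absolute.} \cite{BF}. One expects that raising some of the degrees can only bring vertices closer together. However, once there are large degrees, the requirement that the graph be simple may force some edges and forbid others, and small balls need not resemble trees. Addario-Berry and Crudele \cite[Conjecture 3]{AC} conjectured that the regular sequence is nevertheless the worst one, to first order. We prove the following sharper statement.

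\begin{thm}\label{main}
Let $\cD=(d(1),\dots,d(n))$ be feasible, with every degree at least $\delta\ge3$. Then with probability $1-O(n^{-1/5})$,
\[
\diam G(\cD)\le\max\left(10,\left\lceil\log_{\delta-1}(4n\log n)\right\rceil\right).
\]
\end{thm}

\begin{cor}[Conjecture 3 of \cite{AC}]
Fix $\delta\ge3$ and $\epsilon>0$. Uniformly over feasible sequences of length $n$ with every degree at least $\delta$, whp $\diam G(\cD)\le(1+\epsilon)\log_{\delta-1}n$.
\end{cor}

Theorem \ref{main} is tight up to an additive constant for each fixed $\delta$, and is attained exactly for some growing $\delta$; see Section \ref{sec:opt}.

The next result is what lets us dispense with any hypothesis on the large degrees. Let $B_r(v)$ and $S_r(v)$ be the sets of vertices at distance at most $r$ and exactly $r$ from $v$, and let $\vol(X)=\sum_{x\in X}d(x)$. We call a set $X$ \emph{heavy} if $\vol(X)\ge m/(\log n)^3$, and \emph{light} otherwise.

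\begin{thm}\label{key}
Let $\cD$ be feasible, with every degree at least $3$. With probability $1-O(1/n)$, the following holds for all vertices $u,v$ and all integers $0\le r\le\log n$ and $q\ge1$: if $B_r(u)$ is heavy and $|S_q(v)|\ge(\log n)^7$, then $\dist(u,v)\le r+q+3$.
\end{thm}

When degrees $1$ and $2$ are allowed, $G(\cD)$ may well be disconnected. We then consider $C(\cD)$, a uniformly random connected simple graph with degree sequence $\cD$. Its \emph{surplus} is $s=m-n+1$. Addario-Berry and Crudele showed that its expected diameter is $O(\sqrt n)$ unless almost all degrees are $2$, and predicted how this bound improves as $s$ grows \cite[Conjecture 1]{AC}. We confirm the prediction, with a bound that covers every value of $n_2$.

\begin{thm}\label{conn}
If $\cD$ is the degree sequence of a connected simple graph with surplus $s\ge3$, then
\[
\E{\diam C(\cD)}=O\left(\frac{m\log s}{\sqrt{s(m-n_2)}}\right).
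\]
\end{thm}

If $n_2\le(1-\epsilon)n$ then $m/(m-n_2)\le1/\epsilon$, while $(m-n_2)/s\le1+n/s$ always. Hence:

\begin{cor}[Conjecture 1 of \cite{AC}]
If $s\ge3$ and $n_2\le(1-\epsilon)n$, then $\E{\diam C(\cD)}=O\big(\epsilon^{-1}(1+\sqrt{n/s})\log s\big)$.
\end{cor}

The remaining conjecture of \cite{AC}, Conjecture 2, proposes an exact stochastic comparison between diameters. We show in Section \ref{sec:opt} that it is false.

\subsection{Half-Edges and Matchings}

Give vertex $i$ a set of $d(i)$ labelled half-edges. A perfect matching of all the half-edges defines a multigraph with degree sequence $\cD$, and every simple graph with these degrees comes from the same number of matchings. Thus $G(\cD)$ is the graph of a uniform matching conditioned to be simple, and $C(\cD)$ is the graph of one conditioned to be simple and connected. We count graphs or matchings, whichever is more convenient. We never compare with the unconditioned matching, since its probability of being simple can be extremely small.

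\subsection{Switching}

Switchings go back to Senior \cite{Senior}, and their use for random graphs to McKay \cite{McKay}. To \emph{switch} oriented edges $(a,b)$ and $(a',b')$ is to replace them by $ab'$ and $a'b$. This preserves all degrees.

All our uses of this operation and its variants rest on a double count. Suppose that each member of a family $\cA$ admits at least $f$ operations, each producing a member of $\cB$ which is at least as likely. Suppose also that each member of $\cB$ is produced by at most $g$ pairs consisting of a member of $\cA$ and an operation. Then
\begin{equation}\label{count}
f\cdot\p{\cA}\le g\cdot\p{\cB}.
\end{equation}
Until Section \ref{sec:conn}, the measure is uniform and $\cB$ is the whole space.

We shall perform many switchings at once, and must avoid creating the same edge twice. Call a list of oriented edges $(a_1,b_1),\dots,(a_k,b_k)$ \emph{tidy} if $a_i\notin\{a_j,b_j\}$ whenever $i\ne j$. Suppose that $(a_i,b_i)_{i\le k}$ and $(a_i',b_i')_{i\le k}$ are tidy lists in a simple graph, and that no vertex of the first is equal or adjacent to a vertex of the second. Then the $2k$ pairs $a_ib_i'$, $a_i'b_i$ are distinct non-edges. So \emph{switching the two lists}, term by term, gives a simple graph. A standard orientation shows that tidy lists are plentiful, even if all the edges share a vertex.

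\begin{lem}\label{tidy}
From any $f\ge32k^4$ edges of a simple graph one can form at least $f^k/2$ tidy lists of length $k$.
\end{lem}

\begin{proof}
In the graph formed by these edges, orient each edge from an end of smaller degree to an end of larger degree, breaking ties arbitrarily. A vertex of outdegree $j$ has $j$ neighbours of degree at least $j$, so $j\le\sqrt{2f}$. Choose $k$ of the oriented edges independently and uniformly. For $i\ne j$, the probability that $a_i\in\{a_j,b_j\}$ is at most $2\sqrt{2f}/f$. So the list fails to be tidy with probability at most $k^2\sqrt{8/f}\le1/2$.
\end{proof}

\subsection{Previous Results}

Bollob\'as and Fernandez de la Vega \cite{BF} proved in 1982 that for fixed $\delta\ge3$ and $\epsilon>0$, a random $\delta$-regular graph whp has diameter at most $1+\lceil\log_{\delta-1}((2+\epsilon)\delta n\log n)\rceil$. They also gave a lower bound within an additive constant of this. Shimizu \cite{Shimizu} showed in 2020 that if $\delta\sim\beta n^\alpha$, with $0<\alpha<1$ and $\beta>0$ fixed, then whp the diameter is $\lfloor1/\alpha\rfloor+1$. For irregular sequences, asymptotic formulas are known when the degree distribution converges and satisfies further regularity conditions. See Fernholz and Ramachandran \cite{FR} and, for power laws in the configuration model, Caravenna, Garavaglia and van der Hofstad \cite{CGH}.

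Joos, Perarnau, Rautenbach and Reed \cite{JPRR} characterized the degree sequences with a giant component in 2018, and listed the diameter among the problems to be treated for arbitrary sequences. In 2025, Addario-Berry and Crudele \cite{AC} proved that minimum degree $3$ implies $\diam G(\cD)\le62\log n$ whp. They also proved that $\E{\diam C(\cD)}=O(\sqrt{n/\epsilon}+\epsilon^{-1}\log n)$ if $n_2<(1-\epsilon)n$. In 2026, Addario-Berry, Reed and Yap \cite{Yap} showed that if $G(\cD)$ has a giant component, then whp every component has diameter $O(m\log(m-n_2)/(m-n_2))$. For minimum degree $3$ this is again $O(\log n)$. To our knowledge these were the best bounds available for general sequences.

Our method comes from the work of Addario-Berry, Reed and Yuan \cite{Yuan} on the probability that $G(\cD)$ is connected. They observe that the switchings which control an exploration can only be blocked if the exploration is next to a set of large total degree, and that this outcome may be counted as a success. A second family of switchings then joins the successful explorations. Their paper does not study the diameter. Our task is to carry out both steps with almost no loss in distance.

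\section{A Proof Outline}\label{sec:outline}

In Sections \ref{sec:outline}--\ref{sec:growth} every degree is at least $\delta\ge3$, so $3n/2\le m\le n^2/2$. We write $\lambda=\log n$, and assume that $n$ exceeds a large absolute constant.

We explore the matching breadth first from a vertex $v$. We keep a list of half-edges, which initially consists of those of $v$. A listed half-edge is \emph{open} until its edge has been revealed. In each iteration we reveal the partner of the first open half-edge. If the partner belongs to a new vertex, we append all the half-edges of that vertex to the list, in order of their labels. Otherwise we call the revealed edge a \emph{back edge}.

For each $r\ge1$ there is a time at which the revealed edges are exactly those meeting $B_{r-1}(v)$. They form a graph $H_r(v)$ on $B_r(v)$, and the list then has length $\vol(B_r(v))$. We let $e_r$ be the number of edges of $H_r(v)$, and $\sigma_r=e_r-|B_r(v)|+1$ the number of its back edges.

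As in \cite{BF}, we grow balls around two vertices until they are large enough to meet. In Section \ref{sec:join} we show that there are two ways of being large enough. First, by Theorem \ref{key}, it suffices that one ball is heavy and the other has a sphere of polylogarithmic size. Second, two light balls meet once the sizes of their outer spheres have product about $4n\log n$. The obvious switching, which joins the spheres by an edge, would require a product of order $m\log n$, and $m$ may be far larger than $n$. We instead join them through the middle vertex of a distant two-edge path. By convexity there are $\Omega(m^2/n)$ such paths, and $m$ cancels from the count.

In Section \ref{sec:back} we show that there are few back edges as long as the next ball is light. In Section \ref{sec:growth} we deduce that spheres grow by a factor of essentially $\delta-1$ until a heavy ball is reached, and prove Theorem \ref{main}.

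Section \ref{sec:conn} proves Theorem \ref{conn}, and is independent of Sections \ref{sec:join}--\ref{sec:growth}. It uses a switching which preserves connectivity and moves one vertex between the core and the trees hanging from it. A long path in one of these trees turns out to be unlikely, because the core has many more edges to receive a vertex than it has vertices to give back.

\section{The Centres of Large Balls Are Close Together}\label{sec:join}

Both proofs in this section use the same device to count the ways of undoing an operation. Fix vertices $u,v$ and integers $j,q\ge1$. In any graph, put $A_u=B_{j-1}(u)$ and $A_v=B_{q-1}(v)$. A \emph{link} is a vertex outside $A_u\cup A_v$ with a neighbour in each of these two sets.

Suppose that $\dist(u,v)>j+q$, so that there are no links. Delete and add some edges, all of whose ends are at distance at least $j-1$ from $u$ and at least $q-1$ from $v$. This does not change $A_u$ or $A_v$, so these sets can be read off from the new graph. Moreover, every link of the new graph must have gained a neighbour in $A_u\cup A_v$.

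For $x\in S_j(u)$ we let $p(x)$ be the least neighbour of $x$ in $A_u$. For $y\in S_q(v)$ we let $p(y)$ be the least neighbour of $y$ in $A_v$.

Our first switching is that of \cite[Lemma 3.3]{Yuan}, which creates common neighbours of two vertices. We apply it to two balls.

\begin{proof}[Proof of Theorem \ref{key}]
Call a vertex \emph{small} if its degree is at most $m^{2/3}$. Suppose that $B_r(u)$ is heavy, with $r\le\lambda$. Then at least $m/(2\lambda^3)$ edges lie inside $B_{r+1}(u)$. At most $2m^{1/3}$ vertices are not small, and together with $u$ they span at most $3m^{2/3}$ edges. So the small vertices of $B_{r+1}(u)\setminus\{u\}$ have total degree at least $m/(3\lambda^3)$. As $d(x)-1\ge2d(x)/3$, there is a $j$ with $1\le j\le r+1$ such that
\begin{equation}\label{layer}
\sum_{x\in S_j(u),\ x\text{ small}}(d(x)-1)\ge\frac m{\lambda^5}.
\end{equation}
Now fix $u,v,j,q$. Let $\cF$ be the event that \eqref{layer} holds, $|S_q(v)|\ge\lambda^7$, and $\dist(u,v)>j+q+2$. There are at most $n^4$ choices of $(u,v,j,q)$, so it is enough to prove that $\p{\cF}=O(n^{-5})$.

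Let $k=\lceil\lambda\rceil$ and $G\in\cF$. Consider the triples $(x,z,y)$ in which $x\in S_j(u)$ is small, $z\ne p(x)$ is a neighbour of $x$, and $y\in S_q(v)$. There are at least $m\lambda^2$ of them. Choose $k$ triples independently and uniformly. The probability that $x_i\in\{x_l,z_l\}$ or $y_i=y_l$ for some $i\ne l$ is at most $k^2(2\lambda^5m^{-1/3}+\lambda^{-7})\le1/2$. Hence for at least $(m\lambda^2)^k/2$ choices, both $(x_i,z_i)_{i\le k}$ and $(y_i,p(y_i))_{i\le k}$ are tidy.

The first list lies in $B_{j+1}(u)$ and the second in $B_q(v)$. These balls are disjoint and no edge joins them. So switching the lists gives a simple graph $G'$, whose new edges are the $x_ip(y_i)$ and the $y_iz_i$.

Every link of $G'$ is one of the $x_i$ or $y_i$, so $G'$ has at most $2k$ links. Each $x_i$ is a link, since it is still adjacent to $p(x_i)$, and its only neighbour in $A_v$ is $p(y_i)$. Thus, given $G'$, we recover $G$ and the triples by specifying, for each $i$, the link $x_i$ and the oriented edge $(y_i,z_i)$. This can be done in at most $(4km)^k$ ways. By \eqref{count},
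\[
\p{\cF}\le2\left(\frac{4k}{\lambda^2}\right)^k\le2\left(\frac8\lambda\right)^{\lambda}=O(n^{-5}).\qedhere
\]
\end{proof}

We turn to light balls.

\begin{lem}\label{light}
Suppose that every degree is less than $m/\lambda^3$, and fix $u,v$ and $j,q\ge1$. Let $\cF$ be the event that all of the following hold:
\begin{enumerate}
\item $B_{j+1}(u)$ and $B_{q+1}(v)$ are light;
\item $|S_j(u)|$ and $|S_q(v)|$ are at least $\lambda^7$, and their product is at least $3.9n\lambda$;
\item $\dist(u,v)>j+q$.
\end{enumerate}
Then $\p{\cF}=O(\lambda^{1/2}n^{-5/2})$.
\end{lem}

\begin{proof}
Let $k=\lfloor2.5\lambda\rfloor$ and $G\in\cF$. For $i=1,\dots,k$ in turn, choose vertices $x_i\in S_j(u)$ and $y_i\in S_q(v)$ not chosen before. Also choose an ordered path $z_iw_iz_i'$ which is vertex-disjoint from $B_{j+1}(u)\cup B_{q+1}(v)$ and from the earlier paths.

There are at least $(3.9-o(1))n\lambda$ choices for $(x_i,y_i)$. Deleting the vertices which the path must avoid leaves a graph with $m_*\ge(1-(2+3k)/\lambda^3)m$ edges. Write $d_*$ for its degrees. By the Cauchy--Schwarz inequality and the bound $2m\ge3n$, the number of choices for the path is
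\[
\sum_wd_*(w)(d_*(w)-1)\ge\frac{4m_*^2}n-2m\ge\left(\frac23-o(1)\right)\frac{4m^2}n.
\]
Since $3.9\cdot\frac23>2.5$, there are at least $(4km^2)^k$ choices in all.

For every $i$, delete the edges $p(x_i)x_i$, $p(y_i)y_i$, $w_iz_i$, $w_iz_i'$, and add
\[
p(x_i)w_i,\qquad p(y_i)w_i,\qquad x_iz_i,\qquad y_iz_i'.
\]
Degrees are preserved. Each added edge joins $B_j(u)\cup B_q(v)$ to a vertex outside $B_{j+1}(u)\cup B_{q+1}(v)$, so is not in $G$. The added edges are distinct, because the paths are disjoint and $B_j(u)\cap B_q(v)=\emptyset$. So the resulting graph $G'$ is simple.

The links of $G'$ are exactly $w_1,\dots,w_k$. The only neighbour of $w_i$ in $A_u$ is $p(x_i)$, and its only neighbour in $A_v$ is $p(y_i)$. So, given $G'$, we recover $G$ and all our choices from an ordering of the links and the $2k$ oriented edges $(x_i,z_i)$, $(y_i,z_i')$. By \eqref{count},
\[
\p{\cF}\le\frac{k!\,(2m)^{2k}}{(4km^2)^k}=\frac{k!}{k^k}=O(\sqrt k\,e^{-k})=O(\lambda^{1/2}n^{-5/2}).\qedhere
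\]
\end{proof}

\section{Analyzing The Back Edges}\label{sec:back}

Whether $B_{r+1}(v)$ is light is not known when the edges of $H_r(v)$ are revealed, and one switching can change the answer. So we do not bound the chance of a back edge one iteration at a time. We switch several back edges away together, keeping enough of a record to replay the exploration.

\begin{lem}\label{back}
Fix a vertex $v$, an integer $1\le k\le2\lambda$, and $T,V,N>0$. Let $\cF$ be the event that for some $r\ge1$, the ball $B_{r+1}(v)$ is light, $e_r\le T$, $\vol(B_r(v))\le V$, and the back edges of $H_r(v)$ form at least $N$ tidy lists of length $k$. Then
\[
\p{\cF}\le\frac2N\left(\frac{4TV}m\right)^k.
\]
\end{lem}

\begin{proof}
Let $R$ be a matching in $\cF$, and take the least such $r$. At least $m/2$ edges have no end in $B_{r+1}(v)$. By Lemma \ref{tidy} they form at least $(m/2)^k/2$ tidy lists. Any of these can be switched with any tidy list of back edges of $H_r(v)$, and the resulting matching $R'$ gives a simple graph. So $R$ admits at least $N(m/2)^k/2$ operations.

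For the $i$th back edge in the chosen list, record its orientation, the iteration at which the exploration of $R$ reveals it, and the position in the list of half-edges of the partner revealed at that iteration. There are at most $(2TV)^k$ possible records.

We claim that $R'$ and the record determine $R$ and the operation. Replay the exploration of $R$ up to the last recorded iteration. At a recorded iteration, the record gives the partner. At any other iteration, the edge revealed is an edge of $H_r(v)$ which was not switched, so the partner can be read from $R'$. We thereby find the half-edges of the $k$ back edges. Their partners in $R'$ are the half-edges of the $k$ edges they were switched with. This proves the claim, and \eqref{count} gives the lemma.
\end{proof}

\begin{cor}\label{few}
With probability $1-O(n^{-1/5})$, the following hold for all $v$ and all $r\ge1$ such that $B_{r+1}(v)$ is light:
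\begin{enumerate}
\item[(a)] if $\vol(B_r(v))\le n^{1/5}$, then $\sigma_r\le1$;
\item[(b)] if $e_r\ge\lambda^7$, then $\sigma_r\le e_r/\lambda^2$.
\end{enumerate}
\end{cor}

\begin{proof}
Any two distinct edges of a simple graph can be oriented to form a tidy list. So Lemma \ref{back}, with $k=2$, $N=1$ and $T=V=n^{1/5}$, shows that (a) fails for a given $v$ with probability at most $32n^{4/5}/m^2=O(n^{-6/5})$.

For (b), let $k=\lceil\lambda\rceil$. If (b) fails with $e_r=T$, then $\sigma_r>T/\lambda^2\ge\lambda^5\ge32k^4$. By Lemma \ref{tidy} we may apply Lemma \ref{back} with $N=(T/\lambda^2)^k/2$ and $V=m/\lambda^3$. For given $v$ and $T$ the probability is thus at most $4(4/\lambda)^k=O(n^{-4})$. There are at most $n^3$ choices of $v$ and $T$.
\end{proof}

\section{Analyzing The Growth of The Exploration}\label{sec:growth}

We now convert the bounds on back edges into bounds on the sizes of spheres. Let $\rho$ be the least positive integer with $(\delta-1)^\rho\ge\lambda^8$. Then $\rho=O(\log\lambda)$.

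\begin{lem}\label{grow}
Suppose that the conclusions of Corollary \ref{few} hold. If $\rho+1\le r\le\lambda$ and $B_{r+1}(v)$ is light, then $|S_r(v)|\ge0.99(\delta-1)^r$.
\end{lem}

\begin{proof}
We omit $v$ from the notation. Parts (a) and (b) of Corollary \ref{few} apply at every radius up to $r$. Let $\beta_i$ be the number of half-edges at vertices of $S_i$ which lie in back edges. For $i\ge1$,
\begin{equation}\label{rec}
|S_{i+1}|=\sum_{x\in S_i}(d(x)-1)-\beta_i\ge(\delta-1)|S_i|-\beta_i,
\qquad \beta_1+\dots+\beta_i\le2\sigma_{i+1}.
\end{equation}
Summing degrees in $H_i$ gives $2e_i\ge3|B_{i-1}|+|S_i|$. As $|B_{i-1}|=e_i+1-\sigma_i-|S_i|$, it follows that $e_i\le2|S_i|+3\sigma_i$. Hence, by (b),
\begin{equation}\label{sphere}
\text{if $i\le r$ and $e_i\ge\lambda^7$, then }\quad e_i\le3|S_i|\quad\text{and}\quad\sigma_i\le3|S_i|/\lambda^2.
\end{equation}

We first show that $|S_i|\ge(\delta-1)^i$ for some $i\in\{\rho,\rho+1\}$. If $\rho=1$ this is clear, since $|S_1|\ge\delta$. So let $\rho\ge2$, in which case $(\delta-1)^{\rho+1}<\lambda^{24}$. If $\vol(B_\rho)\le n^{1/5}$, then (a) and \eqref{rec} give
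\[
|S_\rho|\ge\delta(\delta-1)^{\rho-1}-2(\delta-1)^{\rho-2}\ge(\delta-1)^\rho.
\]
Otherwise $e_{\rho+1}\ge n^{1/5}/2$, and \eqref{sphere} gives $|S_{\rho+1}|\ge n^{1/5}/6\ge(\delta-1)^{\rho+1}$.

Next suppose that $i<r$ and $|S_i|\ge\lambda^7$. Then $e_{i+1}\ge\lambda^7$, so \eqref{rec} and \eqref{sphere} yield
\[
|S_{i+1}|\ge\frac{\delta-1}{1+6/\lambda^2}\,|S_i|\ge|S_i|.
\]
We can therefore iterate from the radius found above. This gives $|S_r|\ge(1+6/\lambda^2)^{-\lambda}(\delta-1)^r\ge0.99(\delta-1)^r$.
\end{proof}

Put $q_0=1$ if $\rho=1$, and $q_0=\rho+3$ otherwise.

\begin{cor}\label{start}
Suppose that the conclusions of Corollary \ref{few} hold. Then for every $v$ there is a $q$ with $1\le q\le q_0$ and $|S_q(v)|\ge\lambda^7$.
\end{cor}

\begin{proof}
If $\rho=1$, take $q=1$. If $\rho\ge2$ and $B_{\rho+2}(v)$ is light, take $q=\rho+1$ and use Lemma \ref{grow}. Otherwise $B_{\rho+3}(v)$ spans at least $m/(2\lambda^3)$ edges, so has at least $\sqrt{m/\lambda^3}$ vertices. One of its $O(\log\lambda)$ spheres is then large enough.
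\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t$ be the bound in the theorem, and put $r=\lceil t/2\rceil$ and $r'=\lfloor t/2\rfloor$. Since $t\le\log_2(4n\lambda)+1$, we have $r+1\le\lambda$. We also have
\begin{equation}\label{room}
\rho+1\le q_0+4\le r'.
\end{equation}
Indeed, if $\rho=1$ this follows from $t\ge10$. If $\rho\ge2$, then $\delta-1<\lambda^8$, so $t\ge\lambda/(8\log\lambda)$, whereas $q_0=O(\log\lambda)$.

With probability $1-O(n^{-1/5})$, the conclusions of Theorem \ref{key} and Corollary \ref{few} hold, and we assume that they do. If some vertex $w$ has degree at least $m/\lambda^3$, then $B_0(w)$ is heavy. By Theorem \ref{key} and Corollary \ref{start}, every vertex is within distance $q_0+3$ of $w$. The diameter is then at most $2q_0+6\le t$.

So suppose that every degree is less than $m/\lambda^3$, and that $\dist(u,v)>t$. If $B_{r+1}(u)$ were heavy, then Theorem \ref{key}, Corollary \ref{start} and \eqref{room} would give $\dist(u,v)\le r+q_0+4\le t$. So $B_{r+1}(u)$ is light, and by the same argument so is $B_{r'+1}(v)$. By Lemma \ref{grow}, both $S_r(u)$ and $S_{r'}(v)$ have at least $\lambda^7$ vertices, and
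\[
|S_r(u)|\,|S_{r'}(v)|\ge0.98(\delta-1)^t\ge3.9n\lambda.
\]
Thus the event of Lemma \ref{light} occurs, with $j=r$ and $q=r'$. The probability that this happens for some pair $u,v$ is $O(\lambda^{1/2}n^{-1/2})$.
\end{proof}

\section{Analyzing Connected Graphs of Given Surplus}\label{sec:conn}

This section proves Theorem \ref{conn}. The \emph{core} of a multigraph is what remains after repeatedly deleting vertices of degree $1$. The \emph{kernel} is obtained from the core by suppressing its vertices of degree $2$. The \emph{depth} of a vertex is its distance from the core. The \emph{parent} of a vertex of positive depth is its neighbour of smaller depth.

Following \cite{AC}, we treat the core and the trees hanging from it separately. We use two known results. The first is a special case of a theorem of Addario-Berry and Donderwinkel.

\begin{thm}[{\cite[Theorem 6]{AD}}]\label{trees}
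Let $T$ be uniform among the rooted trees on $[N]$ in which each vertex has a prescribed number of children, none of these numbers being $1$. For all $x>0$, the probability that $T$ has height at least $x\sqrt N$ is less than $5\exp(-x^2/2^{12})$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.10]{AC}}]\label{kernel}
Fix a degree sequence with all entries at least $2$, in which the entries that are at least $3$ sum to $2M>0$. Choose a graph uniformly among the simple graphs with these degrees and no cycle component. With probability $1-O(1/M)$, its kernel is connected and has diameter less than $31\log M$.
\end{thm}

Throughout the section we put
\[
n'=n-n_2,\qquad m'=m-n_2=n'+s-1,\qquad L=\sqrt{sm'}.
\]
Then $3\le s\le L\le m'$, and the bound we are to prove is $O(\frac m{m'}\cdot\frac Ls\log s)$.

\subsection{The Vertices of Degree Two}

Regard $C(\cD)$ as a matching, and suppress all its vertices of degree $2$. We obtain a matching $H$ on the half-edges of the other $n'$ vertices. It is a connected multigraph with $m'$ edges and surplus $s$. Let $\ell_e$ be the number of vertices suppressed from the edge $e$ of $H$.

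Call a vector $(\ell_e)$ of nonnegative integers \emph{admissible} if subdividing accordingly gives a simple graph. This means that $\ell_e\ge2$ for each loop, and that no two parallel edges both have $\ell_e=0$. Let $a(H)$ be the number of admissible vectors with sum $n_2$. Each of them comes from exactly $n_2!\,2^{n_2}$ matchings. Therefore the probability of a connected $H$ is proportional to $a(H)$, and given $H$ the vector $(\ell_e)$ is uniform among these $a(H)$ vectors.

\begin{lem}\label{subdiv}
Let $K$ be a multigraph with $M$ edges, and let $(\ell_e)$ be uniform among its admissible vectors with sum $\ell$. If $P_1,\dots,P_Q$ are sets of at most $p$ edges each, where $p\ge1$, then
\[
\E{\max_{i\le Q}\sum_{e\in P_i}(1+\ell_e)}=O\left(\frac{M+\ell}M\,(p+\log Q)\right).
\]
\end{lem}

\begin{proof}
Condition on the set of edges $e$ which have $\ell_e=0$ and are parallel to another edge. This set has at most $M/2$ elements. Each of the other $M_0\ge M/2$ edges is subject only to a constraint $\ell_e\ge b_e$, with $b_e\in\{0,1,2\}$. So on these edges, $(\ell_e-b_e)$ is a uniform vector of nonnegative integers with some fixed sum $\ell_0\le\ell$.

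Let $X$ be the sum of $p_0$ given entries of this vector, where $1\le p_0\le p$. From the identity $\sum_x\binom xj\binom{x+p_0-1}xz^x=\binom{p_0+j-1}jz^j(1-z)^{-p_0-j}$ we obtain
\[
\E{\binom Xj}=\binom{p_0+j-1}j\frac{\binom{\ell_0+M_0-1}{M_0+j-1}}{\binom{\ell_0+M_0-1}{M_0-1}}\le\binom{p_0+j-1}j\left(\frac{2\ell}M\right)^j.
\]
With $\theta=M/(4(M+\ell))$, this gives $\E{(1+\theta)^X}\le\sum_j\binom{p_0+j-1}j2^{-j}\le2^p$. By Jensen's inequality, the largest of $Q$ such sums has expectation at most $\log(2^pQ)/\log(1+\theta)$. Finally, $\sum_{e\in P_i}(1+\ell_e)$ exceeds the corresponding sum by at most $3p$.
\end{proof}

\subsection{Moving Vertices Into and Out of The Core}

We use the following switching on three edges of $H$. Let $h_1,h_2$ be half-edges of a vertex $w$, in order of their labels, matched to half-edges $g_1,g_2$ not at $w$. Let $(f_1,f_2)$ be an oriented edge not meeting $w$. To \emph{move} $\{h_1,h_2\}$ onto $(f_1,f_2)$ is to replace $g_1h_1$, $h_2g_2$, $f_1f_2$ by $g_1g_2$, $f_1h_1$, $h_2f_2$. The move is undone by moving $\{h_1,h_2\}$ onto $(g_1,g_2)$.

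Let $c(H)$ be the number of vertices in the core of $H$. The core has $c(H)+s-1$ edges, so its degrees exceed $2$ by $2s-2$ in total. Hence at most $2s-2$ vertices have core degree at least $3$, and their core degrees sum to at most $6s-6$. As $H$ has no vertex of degree $2$, every other core vertex has a child. So
\begin{equation}\label{roots}
\text{at least $c(H)-2s+2$ vertices of $H$ have depth $1$.}
\end{equation}
The $n'-c(H)$ edges outside the core are bridges, so admissibility puts no constraint on them.

\begin{lem}\label{core}
We have $\E{c(H)}=O(L)$ and $\p{c(H)>22L}\le e^{-9s}$.
\end{lem}

\begin{proof}
Let $\pi_c=\p{c(H)=c}$. Fix $c\ge20L$ with $\pi_c>0$, and let $c(H)=c$. By \eqref{roots}, $n'-c>c-2s>0$.

At least $c-8s$ core vertices $w$ have core degree $2$ and have no core neighbour of larger core degree. Move the two core half-edges of such a $w$ onto an oriented edge which is outside the core and is not in the tree hanging from $w$. Each edge outside the core is excluded for at most one $w$. So there are at least $2(c-9s)(n'-c)$ such moves.

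Each move gives a connected $H'$, whose core is that of $H$ with $w$ suppressed. The two core neighbours of $w$ in $H$ are distinct and nonadjacent, since otherwise the core would be a cycle. So no loops or parallel edges are created or destroyed, and $a(H')=a(H)$.

In $H'$, one of the moved half-edges leads to the parent of $w$ and the other to a child of $w$. The pair is determined by this child, which has depth at least $2$. By \eqref{roots} applied to $H'$, there are at most $n'-2c+2s$ such vertices. Also, $(g_1,g_2)$ is one of at most $2(c+s)$ oriented core edges. So \eqref{count} gives
\[
\pi_c\le\frac{c+s}{c-9s}\left(1-\frac{c-2s}{n'-c}\right)\pi_{c-1}\le\exp\left(\frac{20s}c-\frac c{2m'}\right)\pi_{c-1}\le e^{-9s/L}\pi_{c-1}.
\]
Here we used $c\ge20L\ge20s$ and $L/m'=s/L$. It follows that $\p{c(H)\ge\lceil20L\rceil+j}\le e^{-9js/L}$ for every integer $j\ge0$. Summing over $j$ gives the first claim, and taking $j=\lceil L\rceil$ gives the second.
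\end{proof}

\begin{lem}\label{depth}
Let $j_0=\lceil72(L/s)\log s\rceil$. Each vertex $v$ of $H$ has depth greater than $j_0$ with probability $O(1/s)$.
\end{lem}

\begin{proof}
Let $\pi_{j,c}$ be the probability that $v$ has depth $j$ and $c(H)=c$. Consider such an $H$ with $j\ge2$, and let $w$ be the parent of $v$. Take the two half-edges of $w$ which lead to $v$ and to the parent of $w$. Move them onto any of the $2(c+s-1)$ oriented core edges. We get a connected $H'$ with $c(H')=c+1$, in which $v$ has depth $j-1$.

We claim that $a(H')\ge a(H)$. The move divides a core edge $e$ in two. Identify $e$ with its first half, and identify the two deleted bridges with the second half and the new bridge. If $e$ is not a loop, then neither half is a loop or parallel to another edge. If $e$ is a loop, then the halves are parallel only to each other, and the first inherits $\ell_e\ge2$. In both cases a vector admissible for $H$ is admissible for $H'$, proving the claim.

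In $H'$, the moved half-edges are the two core half-edges of one of the $c+1$ core vertices, and $(g_1,g_2)$ is an orientation of the edge from $v$ to its parent. So \eqref{count} gives
\[
\pi_{j,c}\le\frac{c+1}{c+s-1}\,\pi_{j-1,c+1}\le\exp\left(-\frac s{3(c+s)}\right)\pi_{j-1,c+1},
\]
since $s-2\ge s/3$. Apply this $j_0$ times, and sum over $j>j_0$ and $c\le22L$. We obtain
\[
\sum_{j>j_0}\sum_{c\le22L}\pi_{j,c}\le\exp\left(-\frac{j_0s}{3(23L+j_0)}\right)\le\exp\left(-\frac{j_0s}{72\max(L,j_0)}\right)\le\max\left(\frac1s,e^{-s/72}\right).
\]
Lemma \ref{core} takes care of $c>22L$.
\end{proof}

This bound is too weak for a union bound over $v$ when $s$ is small. However, it shows that few vertices are deep, and trees on few vertices are short.

\begin{cor}\label{height}
The expected maximum depth of a vertex of $C(\cD)$ is $O(\frac m{m'}\cdot\frac Ls\log s)$.
\end{cor}

\begin{proof}
The vertices of $H$ of depth greater than $j_0$ form trees $T_1,T_2,\dots$, rooted at depth $j_0+1$. By Lemma \ref{depth}, $\E{\sum_i|V(T_i)|}=O(m'/s)=O(L^2/s^2)$.

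Condition on the vertex set of each $T_i$, on the half-edge at depth $j_0$ from which it hangs, and on the edges of $H$ not meeting these trees. Each rooted tree on $V(T_i)$ in which every $x$ has $d(x)-1$ children arises from the same number of matchings, and the choice of tree does not affect $a(H)$. So $T_i$ is uniform among these trees. No $d(x)-1$ equals $1$, so by Theorem \ref{trees} the squared height of $T_i$ has conditional expectation $O(|V(T_i)|)$. Summing over $i$ and using Jensen's inequality, we see that the greatest height of any $T_i$ has expectation $O(L/s)$. Hence the maximum depth $Y$ in $H$ satisfies $\E Y=O((L/s)\log s)$.

Now condition on $H$. Apply Lemma \ref{subdiv}, with $p=Y+1$, to the at most $m'$ paths from the vertices of $H$ to its core. Every vertex of $C(\cD)$ of positive depth lies on the subdivision of one of these paths. So the expected maximum depth in $C(\cD)$ is $O(\frac m{m'}(\E Y+1+\log m'))$. To finish, note that $\log m'=\log s+2\log(L/s)=O((L/s)\log s)$.
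\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
Let $C_0$ be the core of $C(\cD)$, and let $m_0$ be its number of edges. The diameter of $C(\cD)$ is at most that of $C_0$ plus twice the maximum depth. By Corollary \ref{height}, it remains to bound $\E{\diam C_0}$.

The graph $C_0$ is a subdivision of the core of $H$. So Lemma \ref{subdiv} with $Q=1$, followed by Lemma \ref{core}, gives
\begin{equation}\label{coreedges}
\E{m_0}=O\left(\frac m{m'}(\E{c(H)}+s)\right)=O\left(\frac m{m'}L\right).
\end{equation}

Condition on the vertex set and degree sequence of $C_0$. These determine $m_0$, and also the number $M$ of edges of the kernel $K$, which satisfies $s\le M\le3s$. They determine the number of ways of attaching the remaining vertices too. Hence $C_0$ is uniform among the connected simple graphs with its degrees. This is the distribution in Theorem \ref{kernel} conditioned on connectivity, an event of probability at least $1/2$ once $M$ is large. So $\diam K\ge31\log M$ with probability $O(1/s)$, which is trivially true for bounded $M$ as well. On this event we use the bound $\diam C_0\le m_0$.

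Otherwise, for each pair of edges of $K$, fix a connected set of at most $31\log M+2$ edges containing both. Any two vertices of $C_0$ lie on the subdivision of one of these at most $M^2$ sets. Just as for $H$, given $K$ the subdivision vector is uniform among the admissible vectors with sum $m_0-M$. So by Lemma \ref{subdiv}, the expected diameter of $C_0$ given such a $K$ is $O((m_0/M)\log M)$.

Combining the two cases, the conditional expectation of $\diam C_0$ is $O((m_0/s)\log s)$. The theorem now follows from \eqref{coreedges}.
\end{proof}

\section{Remarks on Optimality}\label{sec:opt}

For fixed $\delta$, the lower bound of \cite{BF} shows that Theorem \ref{main} is tight up to an additive constant. In particular, the factor $\log n$ inside the logarithm is needed. If $\delta\sim\beta n^\alpha$ with $0<\alpha\le1/9$, then for large $n$ our bound equals $\lfloor1/\alpha\rfloor+1$, which by \cite{Shimizu} is whp the exact diameter of the random $\delta$-regular graph. We do not claim that the constants $4$ and $10$ are best possible.

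Finally, we consider Conjecture 2 of \cite{AC}. It asserts that if $\cD$ and $\cD'$ have the same values of $s$, $n_1$ and $n_2$, and $\cD$ has no entry greater than $3$, then $\diam C(\cD)$ stochastically dominates $\diam C(\cD')$. Let $k\ge7$ be odd, and take
\[
\cD=(3,3,\underbrace{2,\dots,2}_{k}),\qquad\cD'=(4,\underbrace{2,\dots,2}_{k}).
\]
Both have $s=2$, $n_1=0$ and $n_2=k$.

A connected graph with degree sequence $\cD'$ consists of two cycles sharing one vertex. Their lengths sum to the odd number $k+2$, so the diameter is always $(k+1)/2$. On the other hand, $\cD$ is realized by two vertices joined by three internally disjoint paths of lengths $3$, $3$ and $k-3$. Any two vertices of this graph lie on a cycle of length at most $k$, so its diameter is at most $(k-1)/2$. Therefore
\[
\p{\diam C(\cD)\ge\tfrac{k+1}2}<1=\p{\diam C(\cD')\ge\tfrac{k+1}2},
\]
and the conjecture fails. The example relies on vertices of degree $2$, and we do not know whether the comparison holds when $n_2=0$.

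\end{document}
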